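\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Sharp quantization and the $Q$-curvature flow]{Sharp Volume Quantization for $Q$-curvature Equations with Measure Data and Global Existence of the $Q$-curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a volume quantization theorem for perturbations of the $Q$-curvature equation by Radon measures, on closed manifolds of any even dimension and with no assumption on the kernel of the GJMS operator. When this kernel is trivial we prove the converse, so that the set of limits of the volume is determined exactly. We also show that, for positive total $Q$-curvature, the $Q$-curvature flow exists for all time and all initial data if and only if the GJMS operator is positive with trivial kernel. These results extend those of Fardoun and Regbaoui on $L^1$-perturbations in dimension four.
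\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M,g_0)$ be a closed connected Riemannian manifold of even dimension $n$, with $Q$-curvature $Q_0$ and critical GJMS operator $P_0$ \cite{GJMS}. The $Q$-curvature of $g=e^{2u}g_0$ is
\begin{equation}
Q_g=e^{-nu}(P_0u+Q_0).
\end{equation}
The operator $P_0$ is self-adjoint, vanishes on constants and has leading part $(-\Delta_0)^{n/2}$. For $n=4$ it is the Paneitz operator. We call it \emph{positive} if $\int_M uP_0u\,dV_0\ge0$ for all smooth $u$, and we say that it has \emph{trivial kernel} if $\ker P_0=\R$. The number $\kappa_0=\int_MQ_0\,dV_0$ is a conformal invariant. Its value on the round sphere is $\Lambda=(n-1)!\,|\mathbb S^n|$, which is $16\pi^2$ for $n=4$. Conformal metrics of unit volume and constant $Q$-curvature correspond to solutions of
\begin{equation}\label{Q}
P_0u+Q_0=\kappa_0e^{nu},\qquad \int_Me^{nu}dV_0=1,
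\end{equation}
and these are critical points of
\begin{equation}
E(u)=\frac12\int_MuP_0u\,dV_0+\int_MQ_0u\,dV_0-\frac{\kappa_0}{n}\log\int_Me^{nu}dV_0 .
\end{equation}

Chang and Yang \cite{CY} solved \eqref{Q} for $n=4$ when $P_0$ is positive with trivial kernel and $\kappa_0<\Lambda$. Djadli and Malchiodi \cite{DM}, and Ndiaye \cite{Nd} in higher dimensions, assumed only that the kernel is trivial and $\kappa_0\notin\Lambda\N^*$. Their method rests on compactness theorems for $C^0$-perturbations of \eqref{Q} \cite{Ma,DR,Nd,Mar1}, which descend from the work of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS} in dimension two.

Fardoun and Regbaoui \cite{FR} passed to $L^1$-perturbations. For $n=4$ and trivial kernel, they replaced $Q_0$ by functions $f_k$ converging in $L^1$ to a continuous function. They proved that either the solutions are compact, or the curvature concentrates at finitely many points with masses in $\Lambda\N^*$.

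We study this problem for measures, in every even dimension and with any kernel. Consider functions $u_k\in L^1(M)$ and finite signed measures $f_k$ such that, in the sense of distributions,
\begin{equation}\label{eq}
P_0u_k+f_k=\kappa_ke^{nu_k},\qquad \int_Me^{nu_k}dV_0=1,\qquad \kappa_k=f_k(M).
\end{equation}
We assume that, for some finite signed measure $f$,
\begin{equation}\label{H}
f_k\wto f\quad\text{and}\quad \lim_{r\to0}\limsup_{k\to\infty}|f_k-f|(B_r(p))=0\quad\text{for all }p\in M .
\end{equation}
This holds if $f_k\to f$ in total variation, and also if $f_k\to f$ weakly in $L^1$. Set $\kappa=f(M)$ and $\alpha_p=2f(\{p\})/\Lambda$. For $\alpha\ge-1$ define
\begin{equation}
\Sigma(\alpha)=\N^*\cup\Big\{s\in\alpha+\Z\ :\ s>\frac{1+\alpha}{2}\Big\}.
\end{equation}
In particular $\Sigma(0)=\N^*$.

\begin{theo}\label{T1}
Let $(u_k,f_k)$ satisfy \eqref{eq}--\eqref{H} with $\kappa>0$. Then $\alpha_p\ge-1$ for all $p$. Along a subsequence, $\kappa_ke^{nu_k}dV_0$ converges weakly to a measure $\omega$ with
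\begin{equation}\label{orth}
\int_M\psi\,d\omega=\int_M\psi\,df\qquad\text{for all }\psi\in\ker P_0,
\end{equation}
and one of the following holds. All sums are finite and taken over distinct points, and those in $1)$ and $3)$ may be empty.

\medskip
\noindent $1)$ $u_k\to u$ in $L^1(M)$, where
\begin{equation}\label{alt1}
P_0u+f=\omega=\kappa e^{nu}dV_0+\Lambda\sum_il_i\delta_{p_i},\qquad l_i\in\N^*,\quad 2l_i\le1+\alpha_{p_i}.
\end{equation}
If the sum is empty, then $e^{nu_k}\to e^{nu}$ in $L^1(M)$. If $f$ has no atoms, then the sum is empty and
\begin{equation}\label{Lq}
\limsup_{k\to\infty}\int_Me^{q|u_k|}dV_0<\infty\qquad\text{for all }q\ge1 .
\end{equation}

\noindent $2)$ The limit is purely atomic, and
\begin{equation}\label{alt2}
\omega=\Lambda\sum_is_i\delta_{p_i},\qquad s_i\in\Sigma(\alpha_{p_i}).
\end{equation}

\noindent $3)$ There is a nonconstant $\psi\in\ker P_0$ such that the restriction of $\omega$ to $\{\psi<\max\psi\}$ has the form \eqref{alt2}.
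\end{theo}

For $n=4$, trivial kernel, $f$ continuous and $f_k\to f$ in $L^1$, this is Theorem 1.1 of \cite{FR} (the case $\kappa\le0$ is covered by Corollary \ref{C1} below). Our second result shows that nothing can be removed from the lists in 1) and 2).

\begin{theo}\label{T2}
Let $f$ be a finite signed measure with $\kappa>0$ and $\alpha_p\ge-1$ for all $p$. Let $\omega$ satisfy \eqref{orth} and have the form \eqref{alt1}, for some $u\in L^1(M)$, or the form \eqref{alt2}. Then there are solutions $(u_k,f_k)$ of \eqref{eq} with $f_k\to f$ in total variation and $\kappa_ke^{nu_k}dV_0\wto\omega$.
\end{theo}

When the kernel is trivial, the two theorems therefore identify all possible limits, for every $f$ with $\kappa>0$. In particular we have the following criterion.

\begin{cor}\label{C1}
Suppose that $P_0$ has trivial kernel and $f$ has no atoms, with $\kappa\in\R$ arbitrary. Then \eqref{Lq} holds for every sequence satisfying \eqref{eq}--\eqref{H} if and only if $\kappa\notin\Lambda\N^*$.
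\end{cor}

Atoms of $f$ are conical singularities. For fixed regular coefficients these were treated by Bartolucci and Tarantello \cite{BT,Ta} on surfaces, and in higher dimensions by Ahmedou, Wu and Zhang \cite{AWZ} and by Jevnikar, Sire and Yang \cite{JSY}. The familiar local masses, in units of $\Lambda$, are the integers and the numbers $1+\alpha+j$ with $j\ge0$. For nonintegral $\alpha>1$ the set $\Sigma(\alpha)$ is larger: for example $3/2\in\Sigma(3/2)$. The extra values come from regular bubbles nested inside a conical one.

Bubble trees at conical points of surfaces are analysed by Chen, Li and Wu \cite{CLW}, and we claim no priority for the shape of these trees when $n=2$. The coexistence of atoms with a diffuse part, as in \eqref{alt1}, was observed for Liouville equations by Lin and Tarantello \cite{LT}. Alternative 3) is a global counterpart of the concentration on zero sets of polyharmonic functions found on open domains \cite{ARS,Mar2}.

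\begin{rem}
1) If $f$ is bounded, the sequences constructed for \eqref{alt2} have $u_k\in H^{n/2}(M)$ and $f_k\in L^\infty(M)$. Hence all the points and multiplicities allowed by \cite[Theorem 1.1]{FR} occur.

\noindent 2) The second condition in \eqref{H} cannot be relaxed. Let the kernel be trivial, and let $f$ be smooth with $\kappa=\Lambda(1+\eps)$, $0<\eps<1$. Apply Theorem \ref{T2} to $f+\frac{\eps\Lambda}{2}(\delta_p-\delta_{p'})$ and $\omega=\kappa\delta_p$, and let $p'\to p$. A diagonal sequence concentrates at $p$, although $f_k\wto f$ and $\limsup|f_k-f|(M)\le\eps\Lambda$.

\noindent 3) Alternative 3) occurs whenever the kernel is nontrivial (Remark \ref{R3}). We do not characterize the part of $\omega$ carried by the maximum set of $\psi$.
\end{rem}

We turn to the flow $\partial_tg=-(Q_g-\overline Q_g)g$. It preserves the volume, which we normalize to be $1$. With $g=e^{2u}g_0$ it reads
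\begin{equation}\label{flow}
\partial_tu=-\tfrac12e^{-nu}(P_0u+Q_0)+\tfrac12\kappa_0,\qquad u(0)=u_0\in C^\infty(M),\qquad\int_Me^{nu_0}dV_0=1 .
\end{equation}
Let $[0,T)$ be the maximal interval of existence.

For $P_0$ positive with trivial kernel, Brendle \cite{Br} proved global existence and convergence when $\kappa_0<\Lambda$; see also \cite{NZ}. The case $\kappa_0=\Lambda$ is studied by Bi and Li \cite{BL}. For larger $\kappa_0$ and $n=4$, global existence is proved in \cite[Theorem 1.2]{FR} on the condition that $E(u(t))$ stays bounded below. That condition fails for some initial data \cite[Theorem 1.4]{FR}. For the second order mean field flow on surfaces, global existence for all data is due to Cast\'eras \cite{Ca}. We show that no condition on the energy is needed in any dimension.

\begin{theo}\label{T3}
Suppose that $P_0$ has trivial kernel, and let $\kappa_0$ be arbitrary.

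\noindent $1)$ If $P_0$ is positive, then $T=\infty$ for every $u_0$, and $\|u(t)\|_{H^{n/2}}\le Ce^{Ct}$.

\noindent $2)$ If $P_0$ is not positive, then there are initial data with $T<\infty$.
\end{theo}

If $\kappa_0>0$ and the kernel is nontrivial, some solutions blow up in finite time by \cite[Theorem 1.2]{FR2}. So for $\kappa_0>0$, \emph{the flow is global for all data if and only if $P_0$ is positive with trivial kernel}. Both cases of Theorem \ref{T3} occur on products of two hyperbolic surfaces, where $P_0=\Delta_0^2+\frac23\Delta_0$. The convergence of global solutions, on the other hand, does not require positivity.

\begin{theo}\label{T4}
Suppose that $P_0$ has trivial kernel, and let $u$ solve \eqref{flow} with $T=\infty$. Then exactly one of the following holds as $t\to\infty$.

\noindent $1)$ $u(t)$ converges in $C^\infty(M)$ to a solution of \eqref{Q}.

\noindent $2)$ $E(u(t))\to-\infty$.

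\noindent $3)$ $E(u(t))$ is bounded, $\kappa_0=N\Lambda$ with $N\in\N^*$, and every weak limit of $e^{nu(t)}dV_0$ has the form $\frac1N\sum_{i=1}^N\delta_{p_i}$, where the points need not be distinct.
\end{theo}

One question is left open. If $P_0$ is not positive, we do not know whether a singularity can form in finite time with bounded energy; see Remark \ref{Rlast}.

The proof of Theorem \ref{T1} uses only the logarithmic behaviour of the Green function, and needs no classification of entire solutions. The masses of the bubbles are given by a Pohozaev identity, and those of the necks are controlled by the logarithmic slope of an averaged potential.

\section{Preliminaries and blow-up analysis}

We write $d$ for the distance of $g_0$, fix $r_0>0$ small compared with the injectivity radius, and denote the total variation norm by $\|\cdot\|$. Functions are identified with measures through $dV_0$. Let $\Pi$ be the orthogonal projection onto $\ker P_0$, extended to measures.

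The inverse of $P_0$ on $(\ker P_0)^\perp$ is a pseudodifferential operator with principal symbol $|\xi|^{-n}$. The operator whose kernel is $-\frac2\Lambda\log d$ near the diagonal has the same principal symbol, and operators of order $-n-1$ have continuous kernels. Hence the Green function is $\frac2\Lambda K$, where
\begin{equation}
K(x,y)=-\log d(x,y)+R(x,y),\qquad R\in C^0(M\times M).
\end{equation}
For a measure $\tau$ put $K\tau=\int K(\cdot,y)\,d\tau(y)$, so that $\frac2\Lambda P_0K\tau=\tau-\Pi\tau$. The kernel $K$ is bounded below. Since $y\mapsto K(\cdot,y)$ is continuous with values in $L^1$, $\tau_k\wto\tau$ implies $K\tau_k\to K\tau$ in $L^1$.

Set
$$\Gamma_{x,r}(x',y)=\log\frac{r+d(x,y)}{d(x',y)} .$$
The following is the inequality of Brezis and Merle \cite{BM} in scale invariant form.

\begin{lem}\label{BM}
Let $r\le r_0$. For $x'\in B_r(x)$ we have $\Gamma_{x,r}(x',y)\ge0$, and $r^{-n}\int_{B_r(x)}\Gamma_{x,r}(x',y)\,dV_0(x')\le C$ for all $y$. If $\tau\ge0$, $\tau(M)\le A$, $\tau(B_{2r}(x))\le a$ and $0<q<n/a$, then
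$$r^{-n}\int_{B_r(x)}\exp\Big(q\int_M\Gamma_{x,r}(x',y)\,d\tau(y)\Big)dV_0(x')\le C(A,a,q).$$
\end{lem}

\begin{proof}
By the triangle inequality, $0\le\Gamma_{x,r}\le\log3$ if $y\notin B_{2r}(x)$, and $0\le\Gamma_{x,r}\le\log(3r/d(x',y))$ otherwise. This gives the first two claims. Jensen's inequality, for the normalized restriction of $\tau$ to $B_{2r}(x)$, bounds the last integral by $C\sup_yr^{-n}\int_{B_r(x)}(3r/d(x',y))^{qa}dV_0(x')\le C$.
\end{proof}

Covering $M$ by finitely many balls, we obtain for every bounded sequence of positive measures
\begin{equation}\label{BMg}
\lim_{r\to0}\limsup_k\tau_k(B_r(x))<\frac nq\ \ \text{for all }x\quad\Longrightarrow\quad\limsup_k\int_Me^{qK\tau_k}dV_0<\infty .
\end{equation}

Let now $(u_k,f_k)$ be as in Theorem \ref{T1}, with $k$ so large that $\kappa_k>0$. Put
$$v_k=u_k+\frac1n\log\frac{2\kappa_k}{\Lambda},\qquad\mu_k=e^{nv_k}dV_0,\qquad\nu_k=\frac2\Lambda f_k,\qquad\nu=\frac2\Lambda f,\qquad\lambda_k=\mu_k-\nu_k .$$
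These measures have uniformly bounded variation, and \eqref{eq} becomes
\begin{equation}\label{int}
v_k=\phi_k+K\lambda_k,\qquad\phi_k=\Pi v_k\in\ker P_0 .
\end{equation}
Hypothesis \eqref{H} gives
\begin{equation}\label{H2}
\lim_{r\to0}\limsup_k|\nu_k-\alpha_p\delta_p|(B_r(p))=0\qquad\text{for all }p .
\end{equation}
Let $b_k=\max\phi_k-\min\phi_k$. Since $\ker P_0$ has finite dimension, $|\nabla\phi_k|\le Cb_k$. Our main tool is the averaged potential
$$W_k(x,r)=\phi_k(x)+\log r+\int_M\big[R(x,y)-\log(r+d(x,y))\big]\,d\lambda_k(y).$$
By \eqref{int},
\begin{equation}\label{rep}
v_k(x')+\log r=W_k(x,r)+\int_M\Gamma_{x,r}(x',y)\,d\lambda_k(y)+\eps_k(x,x'),
\end{equation}
where $\eps_k(x,x')=\phi_k(x')-\phi_k(x)+\int(R(x',y)-R(x,y))\,d\lambda_k(y)$. This error is bounded when $b_kd(x,x')$ is bounded, and it tends to $0$ uniformly as $(1+b_k)d(x,x')\to0$. Moreover
\begin{equation}\label{der}
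r\,\partial_rW_k(x,r)=1-\int_M\frac{r}{r+d(x,y)}\,d\lambda_k(y).
\end{equation}

\begin{lem}\label{W}
Let $r\le r_0/(1+b_k)$. With constants independent of $k$, $x$ and $r$:

\noindent {\rm(i)} $e^{nW_k(x,r)}\le C\mu_k(B_r(x))$, and in particular $W_k(x,r)\le C$;

\noindent {\rm(ii)} if $(\mu_k+\nu_k^-)(B_{2r}(x))\le a$ and $0<q<n/a$, then $r^{q-n}\int_{B_r(x)}e^{qv_k}dV_0\le C(a,q)\,e^{qW_k(x,r)}$;

\noindent {\rm(iii)} if $d(x,x')\le Lr$ and $L^{-1}\le r'/r\le L$, then $|W_k(x',r')-W_k(x,r)|\le C(L)$.
\end{lem}

\begin{proof}
By \eqref{rep} and Lemma \ref{BM}, the mean of $v_k+\log r$ over $B_r(x)$ is $W_k(x,r)+O(1)$, so (i) is Jensen's inequality. For (ii) use \eqref{rep}, the inequalities $\Gamma_{x,r}\ge0$ and $\lambda_k\le\mu_k+\nu_k^-$, and Lemma \ref{BM}. For (iii) note that $r'+d(x',y)$ and $r+d(x,y)$ are comparable.
\end{proof}

For fixed $k$, \eqref{der} gives $r\partial_rW_k(p,r)\to1+\nu_k(\{p\})$ as $r\to0$. Since $W_k(p,r)$ is bounded above, this limit is nonnegative:
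\begin{equation}\label{cusp}
\nu_k(\{p\})\ge-1 .
\end{equation}
Hence $\alpha_p\ge-1$ by \eqref{H2}.

The next lemma is the Pohozaev identity for normal solutions; compare \cite[Theorem 1.1]{HMM}. We prove it by the usual symmetrization argument.

\begin{lem}\label{Poh}
Let $c,\beta\in\R$, and let $\tau=e^{nU}dz$ be a finite measure on $\R^n$ with
$$U(z)=c+\beta\log|z|+\int_{\R^n}\log\frac{1+|y|}{|z-y|}\,d\tau(y).$$
Then $\beta>-1$ and $\tau(\R^n)=2(1+\beta)$.
\end{lem}

\begin{proof}
The kernel is nonnegative for $|z|\le1$, so the finiteness of $\tau$ forces $\beta>-1$. As $\tau$ has no atoms, the argument of Lemma \ref{BM} gives $e^U\in L^q_{\rm loc}(\R^n\setminus\{0\})$ for all $q$. Hence $U$ is $C^1$ away from $0$, with
$$\nabla U(z)=\beta\frac{z}{|z|^2}-\int\frac{z-y}{|z-y|^2}\,d\tau(y).$$
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_j(z)=\chi(|z|/j)-\chi(j|z|)$ and $X_j=\chi_jz$. Integrating ${\rm div}(e^{nU}X_j)$ and symmetrizing, we find
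$$0=\int({\rm div}X_j+n\beta\chi_j)\,d\tau-\frac n2\iint\frac{(X_j(z)-X_j(y))\cdot(z-y)}{|z-y|^2}\,d\tau(z)\,d\tau(y).$$
The fields $X_j$ are uniformly Lipschitz, and near any given $z\ne0$ they equal $z$ for large $j$. Dominated convergence gives $n(1+\beta)\tau(\R^n)=\frac n2\tau(\R^n)^2$.
\end{proof}

From now on we pass to subsequences without changing the notation. We write $s_k\ll r_k$ for $s_k/r_k\to0$.

\begin{Def}
A sequence $(x_k,r_k)$ is a \emph{blow-up of order $\alpha$} if $(1+b_k)r_k\to0$ and
$$|\nu_k-\alpha\delta_{x_k}|(B_{Lr_k}(x_k))\to0\qquad\text{for every }L .$$
Its \emph{limit} $\hat\mu$ is the vague limit on $\R^n$ of the pull-backs of $\mu_k$ under $z\mapsto\exp_{x_k}(r_kz)$. If $\hat\mu=\sigma\delta_0$, we call $(x_k,r_k)$ a \emph{cluster} of order $\alpha$ and mass $\sigma$.
\end{Def}

If $(x_k,r_k)$ is a blow-up of order $\alpha$, so is $(x_k,s_k)$ for any $s_k\le r_k$. If $z\neq0$ and $\theta_k\to0$ slowly enough, then $(\exp_{x_k}(r_kz),\theta_kr_k)$ is a cluster of order $0$ and mass $\hat\mu(\{z\})$.

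\begin{prop}\label{lim}
Let $\hat\mu$ be the limit of a blow-up of order $\alpha$, and let $m=\hat\mu(\{0\})$. The restriction of $\hat\mu$ to $\R^n\setminus\{0\}$ is of one of two types.

\noindent {\rm Atomic:} it is a finite, possibly empty, sum of atoms of mass at least $1$.

\noindent {\rm Diffuse:} it has no atoms, $m<1+\alpha$, and its mass is $2(1+\alpha-m)$.

\noindent Moreover, if $\alpha=0$, then $m=0$ or $m\ge1$.
\end{prop}

\begin{proof}
By Lemma \ref{W}(i) we may assume that $c_k=W_k(x_k,r_k)\to c\in[-\infty,\infty)$. Let $\hat v_k(z)=v_k(\exp_{x_k}(r_kz))+\log r_k$. We claim that, in $L^1_{\rm loc}(\R^n)$,
$$\hat v_k-c_k\to V:=\int\log\frac{1+|y|}{|\cdot-y|}\,d(\hat\mu-\alpha\delta_0)(y).$$
Use \eqref{rep} with $|z|\le L$. The points $y$ with $d(x_k,y)\ge L'r_k$, where $L'\ge2L+2$, contribute $O((1+L)/L')$. On the remaining points, the rescaled kernel differs from the Euclidean one by $o(1)$ uniformly. Finally, the Euclidean kernel depends continuously on $y$ with values in $L^1(B_L)$, and vanishes at infinity. The claim follows.

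Let $S$ be the finite set formed by $0$ and the atoms of $\hat\mu$ of mass at least $1$. By Lemma \ref{W}(ii) and (iii), near each point outside $S$ the functions $e^{n(\hat v_k-c_k)}$ are bounded in $L^q$ for some $q>1$. They therefore converge to $e^{nV}$ in $L^1_{\rm loc}(\R^n\setminus S)$, and $\hat\mu=e^{n(c+V)}dz$ outside $S$. If $\alpha=0$ and $m<1$, the same argument applies at the origin and gives $m=0$.

If $c=-\infty$, the limit is atomic. If $c$ is finite, then $e^{nV}$ is integrable. Near a point $z_0\in S\setminus\{0\}$ we would have $e^{nV}\ge C^{-1}|z-z_0|^{-n}$, so $S=\{0\}$. Now apply Lemma \ref{Poh} with $\beta=\alpha-m$.
\end{proof}

\section{Vanishing of the volume in the necks}

The next estimate takes the place of the integral Harnack inequality of \cite[Section 3]{FR}. It does not require a bubble inside the neck, and it allows the slope \eqref{der} to change sign. Both points matter at a conical singularity. In this section $B_s=B_s(x_k)$.

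\begin{prop}\label{neck}
Let $(x_k,r_k)$ be a blow-up of order $\alpha$, and let $0\le t_k<t_k'\le r_k$. Suppose that
\begin{equation}\label{van}
\sup_{t_k<s\le t_k'}\mu_k(B_{Ls}\setminus B_{s/L})\to0\qquad\text{for every }L>1 .
\end{equation}
Then $\mu_k(B_{t_k'}\setminus B_{t_k})\to0$.
\end{prop}

\begin{proof}
Write $W_k(s)=W_k(x_k,s)$, and let $\eta_k\to0$ be the supremum in \eqref{van} for $L=4$. Let $t_k<s\le t_k'$. Applying Lemma \ref{W}(i) and (iii) to a ball of radius $s/2$ centred on $\partial B_s$, we get
\begin{equation}\label{n1}
e^{nW_k(s)}\le C\eta_k .
\end{equation}
Cover $B_{2s}\setminus B_s$ by a bounded number of balls of radius $s/8$ centred in this annulus. Their doubles lie in $B_{4s}\setminus B_{s/4}$, whose $(\mu_k+\nu_k^-)$-measure is $o(1)$. So Lemma \ref{W}(ii) and (iii) give
\begin{equation}\label{n2}
\mu_k(B_{2s}\setminus B_s)\le Ce^{nW_k(s)} .
\end{equation}
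The function $s/(s+d(x_k,\cdot))$ is within $1/L$ of $1$ on $B_{s/L}$, and is at most $1/L$ outside $B_{Ls}$. By \eqref{der}, \eqref{van} and the definition of a blow-up, it follows that
\begin{equation}\label{n3}
sW_k'(s)=1+\alpha-\mu_k(B_s)+o(1),\qquad\text{uniformly for }t_k<s\le t_k' .
\end{equation}

Suppose that $\mu_k(B_{t_k'}\setminus B_{t_k})\ge5\delta>0$ along a subsequence. The function $s\mapsto\mu_k(B_s)$ is continuous and nondecreasing. Hence there is an interval $[a_k,a_k']\subset(t_k,t_k']$ on which it increases by $\delta$ and stays at distance at least $\delta$ from $1+\alpha$. On this interval $|sW_k'(s)|\ge\delta/2$ by \eqref{n3}, so $W_k$ is monotone there. Then \eqref{n1} gives
$$\int_{a_k}^{a_k'}e^{nW_k(s)}\frac{ds}{s}\le\frac{C\eta_k}{\delta}.$$
Integrating \eqref{n2} against $ds/s$ and using Fubini's theorem, we obtain $\mu_k(B_{a_k'}\setminus B_{2a_k})\le C\eta_k/\delta$. Since $\mu_k(B_{2a_k}\setminus B_{a_k})\le\eta_k$, we conclude that $\delta\le\eta_k+C\eta_k/\delta$. This is false for large $k$.
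\end{proof}

\section{Volume quantization and proof of Theorem \ref{T1}}

\begin{prop}\label{clus}
The mass $\sigma$ of a cluster of order $\alpha$ is either $0$ or an element of $2\Sigma(\alpha)$.
\end{prop}

\begin{proof}
\textbf{Step 1. Decomposition into scales.} Let $(x_k,r_k)$ be the cluster. Consider families of radii $s_k^1\ll\dots\ll s_k^J\ll r_k$ such that the limit $\hat\mu^j$ of each $(x_k,s_k^j)$ satisfies $\sigma^j:=\hat\mu^j(\R^n\setminus\{0\})>0$. Then $\sum\sigma^j\le\sigma$, and $\hat\mu^j(\{0\})\ge\hat\mu^i(\R^n)$ for $i<j$.

A diffuse limit has total mass $2(1+\alpha)-m>1+\alpha$, whereas its atom at the origin has mass $m<1+\alpha$. So at most one $\hat\mu^j$ is diffuse. The others have $\sigma^j\ge1$, and therefore $J\le\sigma+1$. Starting from any family, possibly empty, we thus reach one that cannot be enlarged along any subsequence.

For such a family, choose $L_k\to\infty$ so slowly that the annuli $B_{L_ks_k^j}(x_k)\setminus B_{s_k^j/L_k}(x_k)$ are disjoint and contained in $B_{r_k}(x_k)$, their $\mu_k$-measures tend to $\sigma^j$, and $\mu_k(B_{s_k^j/L_k}(x_k))\to\hat\mu^j(\{0\})$. The rest of $B_{r_k}(x_k)$ consists of a ball and $J$ annuli.

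Each of these regions satisfies \eqref{van}. Indeed, radii $s_k$ violating \eqref{van} would satisfy $s_k\ll r_k$, because $(x_k,r_k)$ is a cluster, and could be added to the family. Proposition \ref{neck} now gives
\begin{equation}\label{sum}
\sigma=\sum_{j=1}^J\sigma^j,\qquad\hat\mu^j(\{0\})=\sum_{i<j}\sigma^i .
\end{equation}

\textbf{Step 2. The case $\alpha=0$.} We show by induction on $N$ that a cluster of order $0$ with $\sigma\le2N$ has $\sigma\in2\N$. This is clear for $N=0$. Let $0<\sigma\le2N+2$. Then $\sigma\ge1$ by Proposition \ref{lim}, and we can choose $s_k$ and $x_k'\in\overline B_{r_k}(x_k)$ with
$$\mu_k(B_{s_k}(x_k'))=\max_{x\in\overline B_{r_k}(x_k)}\mu_k(B_{s_k}(x))=\tfrac12 .$$
Since the limit of the cluster is $\sigma\delta_0$, we have $s_k\ll r_k$ and $d(x_k,x_k')\ll r_k$. So $(x_k',r_k)$ is also a cluster of order $0$ and mass $\sigma$.

The limit of $(x_k',s_k)$ is nonzero and gives mass at most $1/2$ to each open unit ball. By Proposition \ref{lim} it is diffuse, with $m=0$ and mass $2$. Apply Step 1 to $(x_k',r_k)$, starting from the family $\{s_k\}$. All the other limits are atomic. Each of their atoms away from $0$ is the mass of a cluster of order $0$, and is at most $\sigma-2\le2N$. These masses are even integers by induction, and so is $\sigma$ by \eqref{sum}.

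\textbf{Step 3. General $\alpha$.} By Step 2, $\sigma^j\in2\N^*$ whenever $\hat\mu^j$ is atomic. If there is no diffuse limit, then $\sigma\in2\N$. Otherwise let $2l$ and $2l'$ be the sums of the $\sigma^j$ before and after the diffuse limit. By \eqref{sum} and Proposition \ref{lim}, $2l<1+\alpha$ and $\sigma=2l+2(1+\alpha-2l)+2l'$. Thus $\sigma/2=1+\alpha-l+l'>(1+\alpha)/2$, and $\sigma/2\in\Sigma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have already seen that $\alpha_p\ge-1$. Let $\mu_k\wto\mu$, so that $\omega=\frac\Lambda2\mu$. Testing \eqref{eq} with $\psi\in\ker P_0$ gives \eqref{orth}. Put $c_k=\max\phi_k$.

\medskip
\noindent\textbf{First case: $b_k$ is bounded.} We may assume that $\phi_k-c_k\to\phi$ uniformly and, by Lemma \ref{W}(i), that $c_k\to c\in[-\infty,\infty)$. Then $v_k-c_k\to\phi+K(\mu-\nu)$ in $L^1$.

Let $S$ be the finite set of points $p$ with $(\mu+\nu^-)(\{p\})\ge1$. By \eqref{H2} and Lemma \ref{W}(ii), near each point outside $S$ the functions $e^{n(v_k-c_k)}$ are bounded in some $L^q$, $q>1$, for large $k$. So they converge in $L^1_{\rm loc}(M\setminus S)$. If $r_k\to0$ slowly enough, then $(p,r_k)$ is a cluster of order $\alpha_p$ and mass $\mu(\{p\})$. Proposition \ref{clus} gives
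\begin{equation}\label{at}
\mu(\{p\})\in\{0\}\cup2\Sigma(\alpha_p).
\end{equation}
If $c=-\infty$, then $\mu$ is carried by $S$ and alternative 2) holds.

If $c$ is finite, then $v_k\to v=c+\phi+K(\mu-\nu)$ in $L^1$, and $\mu=e^{nv}dV_0$ outside $S$. For fixed small $r$, the numbers $W_k(p,r)$ converge to the analogous expression $W(p,r)$ built from $c+\phi$ and $\mu-\nu$. This limit is bounded above as $r\to0$, and $r\partial_rW(p,r)\to1+\alpha_p-\mu(\{p\})$. Hence $\mu(\{p\})\le1+\alpha_p$. Together with \eqref{at}, this shows that each atom of $\mu$ has mass $2l\le1+\alpha_p$ with $l\in\N^*$. Passing to the limit in \eqref{eq} gives \eqref{alt1}.

If $\mu$ has no atoms, the convergence in $L^1_{\rm loc}(M\setminus S)$ and the convergence of the total masses give $e^{nv_k}\to e^{nv}$ in $L^1$. If $f$ has no atoms, the condition $2l\le1$ excludes atoms of $\mu$. In that case \eqref{BMg}, applied to $\tau_k=\mu_k+|\nu_k|$, gives \eqref{Lq}.

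\medskip
\noindent\textbf{Second case: $b_k\to\infty$.} We may assume that $(\phi_k-c_k)/b_k\to\psi\in\ker P_0$ uniformly, with $\max\psi=0$ and $\min\psi=-1$. Let $t_k=b_k^{-2}$. Then $W_k(x,t_k)=\phi_k(x)+O(\log b_k)$, so Lemma \ref{W}(i) gives $c_k\le C\log b_k$. On a compact set $H\subset\{\psi<0\}$ we therefore have $W_k(x,t_k)\le-\theta b_k$ for some $\theta>0$ and all large $k$.

Cover $H$ by $O(t_k^{-n})$ balls $B_{t_k}(x)$, $x\in H$, whose doubles have bounded overlap. Call a ball bad if its double has $(\mu_k+\nu_k^-)$-measure greater than $1/2$. The number of bad balls is bounded independently of $k$ and $H$. By Lemma \ref{W}(ii), the other balls have total $\mu_k$-measure at most $Cb_k^{2n}e^{-n\theta b_k}\to0$. It follows that the restriction of $\mu$ to $\{\psi<0\}$ is a finite sum of atoms.

Let $p$ be one of them, and take $H$ to be a neighbourhood of $p$. Consider the centres of the bad balls which converge to $p$, together with the constant sequence $p$. Group these sequences so that two lie in the same group if their distance is $O(t_k)$, while the distance between different groups is $\gg t_k$. Choose a representative $x_k^h$ in each group, with $x_k^0=p$. Choose $r_k$ with $t_k\ll r_k\ll1/b_k$ and $r_k\ll d(x_k^h,x_k^{h'})$ for $h\ne h'$.

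Each $(x_k^h,r_k)$ is then a cluster. By \eqref{H2} its order is $\alpha_p$ if $h=0$, and $0$ otherwise. The masses of these clusters add up to $\mu(\{p\})$. Since $\Sigma(\alpha_p)$ contains $\N^*$ and is stable under adding $1$, Proposition \ref{clus} gives $\mu(\{p\})\in2\Sigma(\alpha_p)$. This is alternative 3).
\end{proof}

\begin{rem}\label{R3}
Let $\psi\in\ker P_0$ be nonconstant and let $0<\sigma<1$. Consider the map
$$\rho\mapsto\sigma\,e^{n(k\psi+K\rho)}\Big/\int_Me^{n(k\psi+K\rho)}dV_0$$
on the set of nonnegative $\rho\in L^1$ with integral $\sigma$. It is continuous and compact by Lemma \ref{BM}, so it has a fixed point $\mu_k$. This solves \eqref{int} with $\phi_k=k\psi+{\rm const}$ and $\nu_k=\Pi\mu_k$, and a subsequence of $\nu_k$ converges smoothly. As $\sigma<2$, the second case above shows that $\mu$ is carried by the maximum set of $\psi$. Such a limit has neither the form \eqref{alt1} nor the form \eqref{alt2}.
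\end{rem}

\section{Realization of the limits and proof of Theorem \ref{T2}}

We keep the normalization of Section 2. Call $v\in L^1(M)$ \emph{admissible} if $P_0v$ is a measure and $e^{nv}\in L^1$, and put
$$F(v)=e^{nv}dV_0-\tfrac2\Lambda P_0v .$$
Let $\mathcal A$ be the set of pairs $(\nu,\mu)$ for which there are admissible $v_k$ with $\|F(v_k)-\nu\|\to0$ and $e^{nv_k}dV_0\wto\mu$. By a diagonal argument, $\mathcal A$ is closed under convergence of $\nu$ in norm and of $\mu$ weakly. Theorem \ref{T2} states that $(\frac2\Lambda f,\frac2\Lambda\omega)\in\mathcal A$.

We use the following result of Hyder, Mancini and Martinazzi \cite[Theorems 1.1, 1.2 and 2.1]{HMM}; for $n=2$ the solutions are explicit. For every $\beta>-1$ there is a radial solution $\mu_\beta=e^{nU_\beta}dz$ of the integral equation of Lemma \ref{Poh} such that $U_\beta-\beta\log|z|$ is continuous and $U_\beta/\log|z|\to-(2+\beta)$ at infinity.

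The mass of $\mu_\beta$ is $\sigma_\beta=2(1+\beta)$, and its density is $O(|z|^{-n-\gamma})$ at infinity for some $\gamma>0$. We may therefore write
$$U_\beta(z)=C_\beta+\beta\log|z|+\ell_\beta(|z|),\qquad\ell_\beta(|z|)=-\int\log|z-y|\,d\mu_\beta(y).$$
Here $\ell_\beta$ is continuous on $[0,\infty)$, and $\ell_\beta(t)+\sigma_\beta\log t\to0$ as $t\to\infty$.

Let $\tau(\beta,x,r)$ be the image under $z\mapsto\exp_x(rz)$ of the restriction of $\mu_\beta$ to $\{|z|<r^{-1/2}\}$. As $r\to0$ we have, uniformly in $x,y\in M$,
\begin{equation}\label{bub}
K\tau(\beta,x,r)(y)=\sigma_\beta\big(R(x,y)-\log r\big)+\ell_\beta\big(d(x,y)/r\big)+o(1).
\end{equation}
To see this, write $y=\exp_x\xi$ with $|\xi|=d(x,y)$. Then $d(y,\exp_x(rz))=(1+o(1))|\xi-rz|$ uniformly for $|z|<r^{-1/2}$. Also $\int_{|z|\ge r^{-1/2}}\big|\log|\xi-rz|\big|\,d\mu_\beta\to0$, by the decay of the density. In particular, the left side of \eqref{bub} is $\sigma_\beta K(x,y)+o(1)$ when $r\ll d(x,y)$.

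\begin{lem}\label{simple}
Let $p_1,\dots,p_N$ be distinct points. Let $\nu$ be a finite signed measure with $\nu(\{x\})>-1$ for all $x$, which equals $\beta_i\delta_{p_i}$ near each $p_i$. Put $\mu=\sum\sigma_{\beta_i}\delta_{p_i}$. Then $(\nu+\Pi(\mu-\nu),\mu)\in\mathcal A$.
\end{lem}

\begin{proof}
Let $h_i$ be the limit of $K(\mu-\nu)(y)+(2+\beta_i)\log d(y,p_i)$ as $y\to p_i$. For $c\to-\infty$ define $r_i\to0$, $\tau$ and $v$ by
$$(1+\beta_i)\log r_i=c+h_i-C_{\beta_i},\qquad\tau=\sum_i\tau(\beta_i,p_i,r_i),\qquad v=c+K(\tau-\nu).$$
Fix a small $\delta>0$. For $y=\exp_{p_i}(r_iz)\in B_\delta(p_i)$, \eqref{bub} gives
\begin{align*}
v(y)+\log r_i&=c+\log r_i+K(\mu-\nu)(y)+\sigma_{\beta_i}\log|z|+\ell_{\beta_i}(|z|)+o(1)\\
&=U_{\beta_i}(z)+o(1)+o_\delta(1),
\end{align*}
where $o_\delta(1)\to0$ uniformly as $\delta\to0$. Outside these balls we have $e^{nv}\le C(\delta)e^{nc}e^{-nK\nu}$, and $e^{-nK\nu}\in L^1$ by \eqref{BMg}. Letting first $c\to-\infty$ and then $\delta\to0$, we get $\|e^{nv}dV_0-\tau\|\to0$. Since $\tau\wto\mu$ and $F(v)=(e^{nv}dV_0-\tau)+\nu+\Pi(\tau-\nu)$, the lemma follows.
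\end{proof}

The second lemma inserts a regular bubble next to an atom. It produces both the nested configurations and the atoms in \eqref{alt1}.

\begin{lem}\label{insert}
If $(\nu,\mu)\in\mathcal A$ and $p\in M$, then $(\nu+2\delta_p,\mu+2\delta_p)\in\mathcal A$.
\end{lem}

\begin{proof}
Since $\mathcal A$ is closed, we may assume that $(\nu,\mu)=(F(v),e^{nv}dV_0)$ with $v$ admissible. For the same reason we may modify $v$, provided that $P_0v$ and $e^{nv}dV_0$ change arbitrarily little in norm. Write $\lambda=\frac2\Lambda P_0v$ for the current $v$, so that $v=\Pi v+K\lambda$. By \eqref{cusp}, $\lambda(\{x\})\le1$ for all $x$.

First subtract $\eps K(\cdot,x)$ from $v$ for each of the finitely many $x$ with $\lambda(\{x\})=1$. For small $\eps$ this is a permitted modification, by dominated convergence. Afterwards $e^{nv}\in L^q$ for some $q>1$, by \eqref{BMg}.

Next subtract $K\lambda_\delta$, where $\lambda_\delta$ is the restriction of $\lambda$ to $B_\delta(p)\setminus\{p\}$. As $\delta\to0$ we have $\|\lambda_\delta\|\to0$, so $e^{-nK\lambda_\delta}\to1$ in every $L^s$, $s<\infty$, by \eqref{BMg}. This modification is therefore permitted too. We may thus assume that, near $p$,
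$$v=\beta\log d(\cdot,p)+\text{a continuous function},\qquad\beta>-1 .$$

Let $p'\to p$ and put $\eps=d(p,p')$. Define
$$\log r=v(p')+2\log\eps-C_0,\qquad\tau=\tau(0,p',r),\qquad v'=v+K\tau-2K(\cdot,p).$$
Then $r$ is comparable to $\eps^{2+\beta}$. By \eqref{bub}, uniformly on $M$,
$$v'(y)=v(y)+2\log d(y,p)-2\log r+\ell_0\big(d(y,p')/r\big)+o(1).$$
Let $\theta=\eps^{(1+\beta)/3}$, so that $r\ll\theta\eps\ll\eps$. On $B_{\theta\eps}(p')$ the last formula gives $v'(\exp_{p'}(rz))+\log r=U_0(z)+o(1)$. Outside this ball it gives
$$v'(y)=v(y)+2\log\frac{d(y,p)}{d(y,p')}+o(1).$$
Hence the integral of $e^{nv'}$ over $B_{2\eps}(p)\setminus B_{\theta\eps}(p')$ is at most $C\theta^{-2n}\eps^{n(1+\beta)}\to0$. Outside $B_{2\eps}(p)$ we have $e^{nv'}\le Ce^{nv}$, and $v'\to v$ almost everywhere.

Altogether $\|e^{nv'}dV_0-e^{nv}dV_0-\tau\|\to0$, with $\tau\wto2\delta_p$. Finally
$$F(v')-F(v)-2\delta_p=\big(e^{nv'}dV_0-e^{nv}dV_0-\tau\big)+\Pi(\tau-2\delta_p),$$
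and the right side tends to $0$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\nu=\frac2\Lambda f$ and $\mu=\frac2\Lambda\omega$. Suppose that $\omega$ has the form \eqref{alt1}. Then $v=u+\frac1n\log\frac{2\kappa}\Lambda$ is admissible, and
$$(F(v),e^{nv}dV_0)=\Big(\nu-2\sum l_i\delta_{p_i},\ \mu-2\sum l_i\delta_{p_i}\Big).$$
Repeated use of Lemma \ref{insert} gives $(\nu,\mu)\in\mathcal A$.

Suppose now that $\omega$ has the form \eqref{alt2}. If $s_i\in\N^*$, put $l_i=0$ and $l_i'=s_i$. Otherwise write $s_i=1+\alpha_{p_i}-l_i+l_i'$ with $l_i,l_i'\in\N$ and $l_il_i'=0$. In this case $\beta_i:=\alpha_{p_i}-2l_i>-1$, by the definition of $\Sigma(\alpha_{p_i})$. By Lemma \ref{insert} it suffices to treat the pair
$$\nu'=\nu-2\sum l_i\delta_{p_i},\qquad\mu'=\mu-2\sum l_i\delta_{p_i}.$$
Here $\mu'(\{p_i\})=2l_i'$ in the first case. In the second, $\mu'(\{p_i\})=\sigma_{\beta_i}+2l_i'$ and $\nu'(\{p_i\})=\beta_i$.

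For small $\delta>0$, let $\nu^\delta$ be obtained from $\nu'$ by deleting its part in each $B_\delta(p_i)\setminus\{p_i\}$ and by replacing each remaining atom of mass $-1$ with one of mass $-1+\delta$. Let $\mu^\delta$ be obtained from $\mu'$ by replacing $2l_i'\delta_{p_i}$ with $l_i'$ atoms of mass $2=\sigma_0$, placed at distinct points of $B_\delta(p_i)\setminus\{p_i\}$. Lemma \ref{simple} gives
$$(\nu^\delta+\Pi(\mu^\delta-\nu^\delta),\mu^\delta)\in\mathcal A .$$
As $\delta\to0$ we have $\|\nu^\delta-\nu'\|\to0$ and $\mu^\delta\wto\mu'$, while $\Pi(\mu'-\nu')=0$ by \eqref{orth}. Thus $(\nu',\mu')\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\kappa\in\Lambda\N^*$, apply Theorem \ref{T2} to $\omega=\kappa\delta_p$. If $\kappa>0$ and $\kappa\notin\Lambda\N^*$, only alternative 1) of Theorem \ref{T1} is possible, along any subsequence.

Let $\kappa\le0$. Write $u_k=\bar u_k+K\lambda_k$, where $\bar u_k$ is the mean of $u_k$ and $\lambda_k=\frac2\Lambda(\kappa_ke^{nu_k}dV_0-f_k)$. The measures $\lambda_k^+$ do not concentrate at any point. By \eqref{BMg}, $e^{K\lambda_k}$ is eventually bounded in each $L^q$. Since $K\lambda_k$ has mean zero, the normalization in \eqref{eq} and Jensen's inequality show that $\bar u_k$ is bounded. So $e^{nu_k}$ is eventually bounded in $L^2$, and $\lambda_k^-$ does not concentrate either. A second application of \eqref{BMg} gives \eqref{Lq}.

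Note that in this case too a subsequence satisfies $u_k\to u$ and $e^{nu_k}\to e^{nu}$ in $L^1$.
\end{proof}

\section{The flow}

Let $u$ solve \eqref{flow}. Integrals are taken over $M$ with respect to $dV_0$, and $H=H^{n/2}(M)$. Put $\rho=e^{nu}$, $w=\partial_tu$ and $D^2=\int\rho w^2$. Then $\int\rho=1$ and
\begin{equation}\label{basic}
\partial_t\rho=-\frac n2(P_0u+Q_0-\kappa_0\rho),\qquad\frac{d}{dt}E(u)=-2D^2,\qquad\|\partial_t\rho\|_{L^1}\le nD .
\end{equation}

That a bound in $H$ implies all higher bounds is due to Brendle \cite{Br}. We need a version that is local in time and does not assume $P_0$ positive, so we include a proof.

\begin{lem}\label{reg}
Suppose that $\|u(t)\|_H\le A$ on $[t_0,t_1)$, that $t_1-t_0\le2$, and that $D(t_0)\le A$. Then $\|u(t)\|_{C^j}\le C(A,j,\delta)$ on $[t_0+\delta,t_1)$, for all $j$ and all $\delta>0$.
\end{lem}

\begin{proof}
By Trudinger's inequality, $\rho^{\pm1}$ is bounded in every $L^q$, and $\|w\|_{L^q}\le C\sqrt q\,\|w\|_H$ for $q\ge2$. The energy is bounded, so $\int_{t_0}^{t_1}D^2dt\le C$. Differentiating the first equation in \eqref{basic} gives
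$$\frac d{dt}D^2=-\int wP_0w-n\int\rho w^3+n\kappa_0D^2 .$$
We have $\|w\|_{L^2}^2\le\|w\|_{L^{4/3}}\|w\|_{L^4}\le CD\|w\|_H$. So G\aa rding's inequality gives $\int wP_0w\ge c\|w\|_H^2-CD^2$ with $c>0$.

For $0<\eps\le\frac12$, the inequalities of H\"older and Young give
\begin{align*}
n\int\rho|w|^3&\le nD^{2-\eps}\Big(\int\rho|w|^{2(1+\eps)/\eps}\Big)^{\eps/2}\le C\eps^{-1/2}D^{2-\eps}\|w\|_H^{1+\eps}\\
&\le c\|w\|_H^2+C\eps^{-1}(1+D^2)^{2+2\eps}.
\end{align*}
Put $y=e^2+D^2$ and choose $\eps=1/\log y$. Then $y'\le Cy^2\log y$, that is, $(\log\log y)'\le Cy$. Since $y$ is integrable in time, $D$ is bounded.

It follows that $P_0u=\kappa_0\rho-Q_0-2\rho w$ is bounded in $L^{3/2}$. Hence $u$ is bounded in $W^{n,3/2}\subset C^{1/2}$. Then $\partial_tu$ is bounded in $L^2$, and by interpolation $u$ is uniformly H\"older continuous in space and time. Equation \eqref{flow} is now uniformly parabolic with H\"older coefficients, and the interior Schauder estimates complete the proof.
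\end{proof}

In particular, if $T<\infty$, then $\|u(t)\|_H$ is unbounded. Both parts of Theorem \ref{T3} involve the quantity
$$X=\int\rho\,(u-\bar u)=\int(e^{nu}-e^{na})(u-a),\qquad\text{where }e^{na}=1/{\rm Vol}(M,g_0).$$
The second expression shows that
\begin{equation}\label{X}
X\ge0,\qquad\|u\|_{L^1}\le C(1+X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1. Global existence.} Let $P_0$ be positive, and put $N^2=\int uP_0u$. Then $N$ is comparable to $\|u-\bar u\|_H$. As in \cite[Lemma 5.1]{FR}, we differentiate the entropy $Y=\int\rho u$, which is bounded below. Fix a constant such that $\widetilde Y=Y+{\rm const}\ge1$. Since $\int\rho w=0$ and $X=Y-\bar u$, \eqref{basic} gives
\begin{equation}\label{Y}
\frac2nY'=-N^2-\int Q_0(u-\bar u)+\kappa_0X .
\end{equation}
By Jensen's inequality, $\int\rho h\le\int\rho\log\rho+\log\int e^h$ for every function $h$. Take $h=s(u-\bar u)$ with $s>0$. The Moser--Trudinger--Adams inequality bounds $\log\int e^h$ by $Cs^2N^2+C$. Dividing by $s$ and taking $s$ small, we obtain for every $\eps>0$
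\begin{equation}\label{ent}
0\le X\le\eps N^2+C(\eps)\widetilde Y .
\end{equation}
Inserting \eqref{ent} into \eqref{Y} yields $\widetilde Y'\le C\widetilde Y$. Hence $\widetilde Y\le Ce^{Ct}$. Using \eqref{ent} again,
$$E(u_0)\ge E(u)=\frac12N^2+\int Q_0(u-\bar u)+\kappa_0(Y-X)\ge\frac14N^2-C\widetilde Y .$$
Therefore $N^2$, $X$ and $|\bar u|\le|Y|+X$ are all at most $Ce^{Ct}$. By Lemma \ref{reg}, $T=\infty$.

\medskip
\textbf{Step 2. Blow-up in finite time.} In this step the constants do not depend on $u_0$. Let $G=\frac2\Lambda K$ and
$$J=1-\inf G+\int\rho\,G\rho\ \ge1 .$$
Since the kernel is trivial, $GP_0u=u-\bar u$. So \eqref{basic} gives
$$J'=-nX-n\int\rho\,GQ_0+n\kappa_0\int\rho\,G\rho\le-nX+CJ .$$
The negative eigenspaces of $P_0$ span a finite dimensional space of smooth functions. Thus $E(u)\ge-C(1+\|u\|_{L^1})^2\ge-C(1+X)^2$, by \eqref{X}. If $E(u_0)=-L^2$ with $L>0$, the monotonicity of $E$ gives $X\ge cL-1$. Hence
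$$J'\le-c_1L+C_1J .$$
If $J(0)\le c_1L/(2C_1)$, then $J$ is decreasing and $J'\le-c_1L/2$. As $J\ge1$, this forces $T\le2J(0)/(c_1L)$.

Let $\varphi$ be an eigenfunction of $P_0$ with negative eigenvalue. Take $u_0=s\varphi-\frac1n\log\int e^{ns\varphi}$ with $s$ large. Then $E(u_0)\le-cs^2$. Since $\varphi\ge\max\varphi-C/s$ on a ball of radius $1/s$, we have $\rho(0)\le Cs^n$. Splitting the integral $G\rho(0)$ at distance $1/s$, we get $J(0)\le C\log s$. So $T\le C\log s/s$ for large $s$.
\end{proof}

For Theorem \ref{T4}, the next lemma replaces the positivity of $P_0$.

\begin{lem}\label{coer}
Let $\rho_*\in L^1(M)$ be positive almost everywhere, and let $E_0\in\R$. There are $\delta,A>0$ such that $\|u\|_H\le A$ for every smooth $u$ with $\int e^{nu}=1$, $E(u)\le E_0$ and $\|e^{nu}-\rho_*\|_{L^1}\le\delta$.
\end{lem}

\begin{proof}
Otherwise there are $u_j$ with $\int e^{nu_j}=1$, $E(u_j)\le E_0$, $N_j=\|u_j\|_H\to\infty$ and $e^{nu_j}\to\rho_*$ almost everywhere. Then $u_j/N_j\to0$ almost everywhere, and hence in $L^2$ by Rellich's theorem. G\aa rding's inequality gives $E(u_j)\ge(c-o(1))N_j^2$ with $c>0$, which is a contradiction.
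\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The three cases exclude one another. Assume that 2) fails. Then $\int_0^\infty D^2dt<\infty$, and by \eqref{basic}
\begin{equation}\label{slow}
\sup_{|s-t|\le2}\|\rho(s)-\rho(t)\|_{L^1}\to0\qquad\text{as }t\to\infty .
\end{equation}
Given $t_k\to\infty$, choose $s_k\in[t_k,t_k+1]$ with $D(s_k)\to0$. As in \cite{FR}, $u(s_k)$ solves \eqref{eq} with $f_k=Q_0+2(\rho w)(s_k)$, and $f_k\to Q_0$ in $L^1$.

Apply Theorem \ref{T1} if $\kappa_0>0$, and the proof of Corollary \ref{C1} if $\kappa_0\le0$. In view of \eqref{slow}, either 3) holds, or there is a sequence $t_k\to\infty$ with $\rho(t_k)\to\rho_*=e^{nu_*}$ in $L^1$, where $u_*$ solves \eqref{Q}. In the latter case $u_*$ is smooth, by \eqref{Lq} and elliptic regularity. We show that 1) then holds.

Take $\delta$ from Lemma \ref{coer} with $E_0=E(u_0)$. Let $t$ be large, with $\|\rho(t)-\rho_*\|_{L^1}\le\delta/2$. By \eqref{slow}, $\|u\|_H\le A$ on $[t-2,t]$. Also $D(t_0)\le1$ for some $t_0\in[t-2,t-1]$. So Lemma \ref{reg} bounds $u(t)$ in every $C^j$, independently of $t$. By compactness, $u(t)$ is close to $u_*$ in $C^\infty$ whenever $t$ is large and $\rho(t)$ is close to $\rho_*$ in $L^1$. In particular $E(u(t))$ decreases to $E(u_*)$.

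The functional $E$ is analytic on $H$ and its Hessian is a Fredholm operator. The \L ojasiewicz--Simon inequality \cite{Si,Ch}, used for this flow in \cite{Br}, provides $\theta\in(0,\frac12]$ such that $|E(u)-E(u_*)|^{1-\theta}\le C\|E'(u)\|_{H^*}$ for $u$ near $u_*$ in $H$. Along the flow $E'(u)=-2\rho w$. Hence there is $\delta'>0$ such that
$$\|\partial_t\rho\|_{L^1}\le nD\le-C\frac d{dt}\big(E(u)-E(u_*)\big)^\theta$$
whenever $t$ is large and $\|\rho(t)-\rho_*\|_{L^1}\le\delta'$. (If $E(u(t))=E(u_*)$ at a finite time, the flow is stationary from then on.)

Integrate from $t_k$, with $k$ large. We find that $\rho(t)$ never leaves this neighbourhood of $\rho_*$, and that
$$\sup_{t\ge t_k}\|\rho(t)-\rho(t_k)\|_{L^1}\le C\big(E(u(t_k))-E(u_*)\big)^\theta\to0 .$$
Thus $\rho(t)\to\rho_*$ in $L^1$, and so $u(t)\to u_*$ in $C^\infty(M)$.
\end{proof}

\begin{rem}\label{Rlast}
Suppose that $T<\infty$ and that $E(u(t))$ is bounded. By \eqref{basic}, $\rho(t)$ has a limit in $L^1$ as $t\to T$. By Lemmas \ref{reg} and \ref{coer}, this limit vanishes on a set of positive measure. Theorem \ref{T3} excludes this when $P_0$ is positive with trivial kernel. We have not been able to exclude it when $P_0$ has negative eigenvalues.
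\end{rem}

\end{document}
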